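# Coherent quantum computation of Compton amplitudes in polynomial time with a photonic quantum processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño *et al.* proposed measuring real-time correlators of complex $\phi^4$ theory on a photonic processor, with free Fock states as probes. We show that the physical signal in that scheme falls faster than any power of the number of lattice sites $L$. We then give a scheme for the same theory and the same gates whose cost is polynomial. It yields correlators, including their phases, in the interacting vacuum and in the lightest charged state at rest, and hence the finite-volume forward Compton amplitude. The guarantee holds at every coupling and in every dimension, including critical points and the broken phase, with no assumption on gaps or overlaps. It rests on two bounds that we prove: the gap above the vacuum is at least of order $1/L$, and the gap above the charged state in its symmetry sector is at least of order $1/L^{16}$. The readout is Gaussian and needs no controlled evolution.

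## I. Introduction

Much of what is known about strongly interacting particles comes from scattering currents off them. The corresponding amplitudes are Fourier transforms of matrix elements of currents separated in real time, which Euclidean lattice calculations reach only indirectly. This makes them a natural target for quantum computing.

Jordan, Lee and Preskill gave the first scattering algorithm for $\phi^4$ theory [1], and Marshall *et al.* adapted it to optical modes [2]. References [3,4] explained how amplitudes follow from finite-volume correlators. Briceño *et al.* [5] then proposed a phase-sensitive photonic measurement of such correlators for a complex scalar field. Their scheme evolves free Fock states, obtains relative phases from weak displacements, and obtains the global phase from controlled evolution or an equation of motion. Later methods remove or shorten the controlled evolution [6,7], and the evolution of lattice $\phi^4$ theory now has rigorous, nearly linear cost when the initial state is supplied [8].

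The remaining obstacle is the initial state. Free probes rely on their overlap with interacting eigenstates. Adiabatic methods rely on a gap along a path, which at strong coupling is assumed or inferred from critical scaling, and the path is required to avoid phase transitions [1,9].

Existing gap theorems do not remove this obstacle. Lee–Yang methods give a gap proportional to an external field for a class of qubit Hamiltonians [10,11]. They yield zero-field energies, but give no gap at zero field or at fixed charge. Bricmont and Dunlop showed that all truncated correlations of two-component ferromagnets decay at least as fast as the two-point function [12,13]. We use this fact, but it neither bounds that decay rate nor separates a particle from the states above it. Such a separation is known at weak coupling [14] and for Ising models above the critical temperature [15]. We know of no earlier quantitative bound valid at all couplings.

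In this work we prove the two missing gap bounds and build a polynomial-time photonic algorithm on them. In Sec. II we state the results and show why free probes do not scale. In Sec. III we prove the gap bounds. In Sec. IV we give the algorithm and discuss its limits.

## II. Physical observables from free and interacting states

### A. Definitions and notations

Consider a periodic hypercubic lattice of unit spacing in $d$ spatial dimensions, with $L\ge2$ sites in total, and

$$H=\sum_x\Big[\pi_x^\dagger\pi_x+\sum_{j=1}^d|\phi_{x+\hat\jmath}-\phi_x|^2+m_0^2|\phi_x|^2+\frac\lambda4|\phi_x|^4\Big],\qquad \lambda>0,\quad m_0^2\in\mathbb R. \tag{1}$$

For $d=1$ this is the model of Ref. [5]. As there, $H=H_0+H_{\rm int}$, where $H_0$ is free with a mass $m>0$ and its $2L$ normal modes are optical modes. The interaction is $H_{\rm int}=\sum_xU(\phi_x)$, with $U=(m_0^2-m^2)|\phi|^2+\lambda|\phi|^4/4$.

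Write $\phi_x=(u_x+iv_x)/\sqrt2=r_xe^{i\theta_x}$. We call $u_x$, $v_x$ and their momenta $p^u_x$, $p^v_x$ *quadratures*. The current is

$$\mathcal J_x^0=u_xp_x^v-v_xp_x^u,\qquad \mathcal J_x^j=v_xu_{x+\hat\jmath}-u_xv_{x+\hat\jmath}, \tag{2}$$

and the charge is $Q=\sum_x\mathcal J^0_x=-i\sum_x\partial_{\theta_x}$.

The vacuum $\Omega$ is unique, positive and neutral. It has energy $E_0$ and gap $\gamma_0$. Let $E_1$ be the lowest energy with $Q=1$, and put $m_1=E_1-E_0$. We will see that $E_1$ is attained by a state $\Psi$ of zero momentum. In the massive phase $\Psi$ is the particle at rest. Let $\gamma_1$ be the gap above $\Psi$, counting multiplicity, among states with $Q=1$ and zero momentum.

Set $\kappa=2+\lambda+1/\lambda+|m_0^2|$. Throughout, $C$ and $c$ are positive constants that may change from line to line, with $C$ and $1/c$ bounded by a fixed power of $\kappa$. They may depend on $d$ and on other fixed integers, but not on $L$, on times, or on the precision.

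### B. Main results

**Result 1 (gaps).** For all parameters in Eq. (1),

$$\gamma_0\ge c/L,\qquad \gamma_1\ge c/L^{16}. \tag{3}$$

**Result 2 (algorithm).** Fix integers $n,l\ge1$. Let $\Phi$ be $\Omega$ or $\Psi$, let $O_1,\dots,O_n$ be quadratures, and let $|t_j|\le T$. The complex number

$$W=\langle\Phi|O_n(t_n)\cdots O_1(t_1)|\Phi\rangle \tag{4}$$

can be estimated within $\epsilon<1$, with probability at least $0.9$, from $C\epsilon^{-2-n/l}$ runs of circuits with $\mathrm{poly}(L,T,1/\epsilon,\kappa)$ gates. The input contains at most one photon. The gates are Gaussian gates and quartic phase gates $e^{i\alpha q^4}$. The only measurement is heterodyne detection of $n$ ancilla modes.

Current correlators are sums of the quantities in Eq. (4), by Eq. (2).

### C. The cost of free probes

In the correlators of Ref. [5], each physical matrix element is multiplied by overlaps between Fock states and eigenstates of $H$. These overlaps are too small to be sampled.

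**Result 3 (free probes).** Fix $\lambda$, $m_0^2$, $m$, an energy $E_*$ and a photon number. Let $\ell$ be a Fock state with that many photons, and let $\psi$ be an eigenstate of $H$ with energy at most $E_0+E_*$. Then $|\langle\ell|\psi\rangle|^2=O(L^{-j})$ for every $j$.

To prove this, let $\bar E$ be the expectation of $H$ in the free vacuum. Choose a smooth bump function $\varphi\ge0$ on the $(u,v)$ plane. On every site of the free vacuum, apply the unitary flow of the vector field $-\varphi\nabla U$ for a time $\eta$.

The expectation of $H_0$ is stationary at $\eta=0$. The energy per site therefore has derivative $-\langle\varphi|\nabla U|^2\rangle$, which is negative uniformly in $L$. Its second derivative is bounded uniformly in $L$, because each term of $H$ involves at most two sites. Hence $E_0\le\bar E-bL$ for some $b>0$ independent of $L$.

Next expand $\langle\ell|(H-\bar E)^{2j}|\ell\rangle$ by Wick's theorem. The free propagators are uniformly summable, since $m>0$. A connected piece thus contributes $O(L)$, times $L^{-1/2}$ for each external photon leg, and the number of such legs is even. A piece without external legs has at least two vertices, because $\bar E$ was subtracted. The moment is therefore $O(L^j)$, and for large $L$

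$$|\langle\ell|\psi\rangle|^2\le O(L^j)/(bL-E_*)^{2j}=O(L^{-j}).$$

With polynomially many runs, the sampling error exceeds the term that carries the physical matrix element.

## III. Spectrum of the interacting theory

### A. Local energy bounds

Put $\hat H=H-E_0+1$. The Appendix shows that

$$\pi_x^\dagger\pi_x+r_x^4\le C\hat H. \tag{5}$$

It also shows the following. For any $j$, any product $X$ of a fixed number of quadratures, and any quadrature $O$, there is a $k$ such that

$$\|\hat H^jX\psi\|\le C\|\hat H^k\psi\|,\qquad \|\hat H^je^{ipO}\psi\|\le C(1+|p|)^k\|\hat H^k\psi\|. \tag{6}$$

Integration by parts in $r_x$ gives $\langle1/r_x\rangle_\Omega\le2\|\partial_{r_x}\Omega\|$. Hence

$$\langle r_x^4+1/r_x\rangle_\Omega\le C. \tag{7}$$

We may therefore fix $s_0=c$ such that $r_x\ge s_0$ has probability at least $3/4$ in the vacuum. The trial state $\phi_x\Omega$ gives $m_1\le1/(2\langle r_x^2\rangle_\Omega)\le C$.

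### B. The gap above the vacuum

#### 1. Charged states

Let $\psi$ be a normalized eigenstate with charge $q\ne0$ and energy $E$. For an integer $k\ge1$, the state $\psi_k=\psi^k/|\psi|^{k-1}$ has the same modulus and has charge $kq$. Almost everywhere,

$$|\nabla\psi_k|^2=\big|\nabla|\psi|\big|^2+k^2\Big(|\nabla\psi|^2-\big|\nabla|\psi|\big|^2\Big).$$

Since the state $|\psi|$ has energy at least $E_0$, it follows that $\langle\psi_k|H|\psi_k\rangle-E_0\le k^2(E-E_0)$.

On the other hand, the two-dimensional oscillator obeys $\pi_x^\dagger\pi_x+r_x^2\ge|\mathcal J_x^0|$, so $H\ge|Q|-CL$. A Gaussian trial state gives $E_0\le CL$. Taking $k=\lceil4CL\rceil$, we find $k^2(E-E_0)\ge k/2$. The lowest excitation energy $\Delta$ of any charged state therefore satisfies

$$\Delta\ge c/L. \tag{8}$$

#### 2. Neutral states

We next show that $\gamma_0=\Delta$. This is the statement known from Refs. [12,13]. We derive it in the form we need, using the duplicate variables of Ref. [16].

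Take two copies $(u,v)$ and $(u',v')$ of the time-discretized Euclidean path integral, with Gaussian product states at its ends. Put $u_\pm=(u\pm u')/\sqrt2$ and $v_\pm=(v'\pm v)/\sqrt2$. The quadratic action keeps its form, and

$$(u^2+v^2)^2+(u'^2+v'^2)^2=\tfrac12(u_+^2+u_-^2+v_+^2+v_-^2)^2+2(u_+u_--v_+v_-)^2 .$$

Every term of the action that is not even in each variable separately has a negative coefficient. Expanding the exponential of these terms shows that all monomials in $u_\pm,v_\pm$ have nonnegative expectation. This persists as the time step goes to zero and the time extent to infinity.

Write $K=e^{-\tau(H-E_0)}$ and $(F,G)=\langle\Omega|FKG|\Omega\rangle$. Let $A$ be a monomial in the $u_x$ and $B$ a monomial in the $v_x$. The polynomials $A\pm A'$ and $B'\pm B$ have nonnegative coefficients in $u_\pm,v_\pm$. Inserting $A-A'$ at time $0$ and $B'-B$ at time $\tau$ gives

$$(A,B)\le\langle A\rangle\langle B\rangle. \tag{9}$$

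Choose $B$ to be $A$ with $u$ replaced by $v$, which is a charge rotation by $\pi/2$. Let $c_q\ge0$ be the contribution of charge $q$ to $(A,A)$. Then Eq. (9) reads $\sum_qi^qc_q\le\langle A\rangle^2$, so

$$c_0-\langle A\rangle^2\le\sum_{q\ne0}c_q=O(e^{-\Delta\tau}).$$

Thus $A\Omega$ has no spectral weight at excitation energies in $(0,\Delta)$. The same holds for every $B\Omega$.

For a mixed monomial $F=AB$, put $G_1=\frac12(A-A')(B'+B)$ and $G_2=\frac12(A+A')(B'-B)$. Then $G_1-G_2=F-F'$ and $G_1+G_2=AB'-A'B$. Both $G_i$ have nonnegative coefficients, so the autocorrelation of their difference is at most that of their sum:

$$(F,F)-\langle F\rangle^2\le(A,A)(B,B)-(A,B)^2=O(e^{-\Delta\tau}).$$

The vectors $F\Omega$ span a dense subspace, because $\Omega$ is positive and decays exponentially. Hence $\gamma_0=\Delta\ge c/L$.

This order is optimal whenever there is long-range order, since the trial state $\sum_x\phi_x\Omega$ gives $\gamma_0\le L/(2\langle|\sum_x\phi_x|^2\rangle)$.

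### C. The gap above the charged state

We will bound the charged kernel of $K$ from above and below by the neutral one. The upper bound forces every nonnegative low-lying state to overlap the vacuum with one unit of charge inserted. The lower bound forces any two states with such an overlap to mix.

Let $\gamma=c/L\le1$ be a lower bound on $\gamma_0$. Fix $\tau=C_0L\log(2L)$, with $C_0$ a sufficiently large power of $\kappa$.

#### 1. The Euclidean kernel

Discretize the interval $[0,\tau]$. Up to a constant, the kernel of $K$ is the pointwise limit of

$$Z=\int\prod_{i\ \rm interior}d^2\phi_i\,\exp\Big[\sum_{\{i,j\}}2J_{ij}r_ir_j\cos(\theta_i-\theta_j)-\sum_iV_i(r_i^2)\Big]. \tag{10}$$

Here $J_{ij}\ge0$ and $V_i(s)=\alpha_is+\beta_is^2$ with $\beta_i>0$. The fields on the bottom and top time slices are held fixed.

Let $R$ denote the radii on these two boundaries, and let $\hat Z(h)$ be the Fourier coefficients of $Z$ in the boundary angles. Then $\hat Z(h)/\hat Z(0)=\langle\cos h\cdot\theta\rangle_R$, in the model where $R$ is fixed and all angles are integrated.

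In the basis $|\mathbf n,\mathbf r\rangle$ of site charges and radii, the kernel of $K$ is the limit of $\hat Z(h)$ with $h=(\mathbf n,-\mathbf n')$. Let $e_{xy}$ be the vector with entry $+1$ at the bottom site $x$ and $-1$ at the top site $y$. Define

$$g_{xy}(R)=\hat Z(e_{xy})/\hat Z(0).$$

Ginibre's inequality [17] states that functions $\prod_ir_i^{k_i}\cos h\cdot\theta$ have nonnegative expectations and covariances, for arbitrary single-site radial measures. So $\hat Z(h)\ge0$, and $K$ and $\Omega$ are nonnegative in this basis. These expectations also increase with each boundary radius and decrease with each $\alpha_i$.

We need one further consequence of Ginibre's argument. Take two copies, with angles $\theta=\vartheta-\omega$ and $\theta'=\vartheta+\omega$. Each bond contributes $2J_{ij}$ times

$$(r_ir_j+r'_ir'_j)\cos\vartheta_{ij}\cos\omega_{ij}+(r_ir_j-r_i'r'_j)\sin\vartheta_{ij}\sin\omega_{ij}.$$

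Products of the radial factors have nonnegative integrals. Indeed, they are positive polynomials in $r_i\pm r_i'$, and odd powers of $r_i-r_i'$ integrate to zero. After expanding the exponential and integrating the radii, the weight is therefore a positive semidefinite kernel in $(\vartheta,\omega)$. The Cauchy–Schwarz inequality for the functions $e^{i(h\pm e_{xy})\cdot\vartheta}$ gives

$$\hat Z(h+e_{xy})\,\hat Z(h-e_{xy})\ge g_{xy}(R)^2\,\hat Z(h)^2. \tag{11}$$

Put $\tilde K=e^{m_1\tau}K$, which has norm one at charges $\pm1$. For a state $f$ of charge one, let $f^x=e^{-i\theta_x}f$, which is neutral.

Let $f_1,f_2\ge0$ have charge one. Multiply $\langle f_1|\tilde K|f_2\rangle$ by $\langle e^{-i\theta_y}\Omega|\tilde K|e^{-i\theta_x}\Omega\rangle\le1$. Cauchy–Schwarz and Eq. (11) give

$$\langle f_1|\tilde K|f_2\rangle^{1/2}\ge e^{m_1\tau}\int\sqrt{\Omega f_1^y}\;g_{xy}(R)\,K\,\sqrt{\Omega f_2^x}, \tag{12}$$

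where $\int$ sums and integrates over both arguments of the kernel.

Write $g_{xy}(s,s')$ for the value when the bottom radius at $x$ is $s$, the top radius at $y$ is $s'$, and all other boundary radii vanish. Define

$$g_*=\max_{x,y}g_{xy}(s_0,s_0),\qquad\rho=e^{m_1\tau}g_* .$$

For a maximizing pair, $g_{xy}(R)\ge g_*$ whenever $r_x,r_y'\ge s_0$. Take $f_1^y=f_2^x=\Omega$ in Eq. (12). The indicator of $r_x\ge s_0$ has mean at least $3/4$ and variance at most $1/4$, so $1\ge\rho\,(9/16-1/4)$. Since $m_1\tau\ge2$,

$$\rho\le4,\qquad g_*\le4e^{-2}<2/3. \tag{13}$$

#### 2. Comparing charged and neutral kernels

For the upper bound we use the random-walk expansion of Brydges, Fröhlich and Spencer [18]. The outcome is a kernel version of the Simon–Lieb–Rivasseau inequality [19].

At an interior site,

$$\bar\phi_i\,e^{-V_i(r_i^2)}=-\partial_{\phi_i}\int_0^\infty dt\,e^{-V_i(r_i^2+t)}.$$

Integrating by parts moves the insertion $\bar\phi_i$ to a neighbor $j$, with weight $J_{ij}$. Repeat this until the insertion reaches the boundary. For a boundary site $x$ we obtain

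$$\frac{\partial Z}{\partial\phi_x}=-V_x'\,\bar\phi_xZ+\sum_{y\in\text{boundary}}\bar\phi_yY_{xy},\qquad Y_{xy}=\int d\nu_{xy}(t)\,Z_t. \tag{14}$$

Here $Z_t$ is Eq. (10) with $V_i(r_i^2)$ replaced by $V_i(r_i^2+t_i)$ at interior sites. The positive measure $\nu_{xy}$ sums over walks from $x$ to $y$ through the interior. The sum converges because $Z_t$ has Gaussian decay in $t$. Reversing the walks shows that $Y_{xy}=Y_{yx}$.

Apply the bottom charge operator $\sum_x(\phi_x\partial_{\phi_x}-\bar\phi_x\partial_{\bar\phi_x})$ to $Z$. Walks that return to the bottom cancel, by the symmetry of $Y$. If the bottom entries of $h$ sum to $q$, the result is

$$q\,\hat Z(h)=\sum_{x\in\text{bottom}}\ \sum_{y\in\text{top}}r_xr_y'\big[\hat Y_{xy}(h-e_{xy})-\hat Y_{xy}(h+e_{xy})\big]. \tag{15}$$

Up to a constant factor, $Z_t$ is $Z$ with $\alpha_i$ increased by $2\beta_it_i$. Ginibre's inequality therefore gives $\hat Z_t(h)/\hat Z_t(0)\le\hat Z(h)/\hat Z(0)$. Integrating over $t$,

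$$0\le\hat Y_{xy}(h)\le w_{xy}(R)\,\hat Z(h),\qquad w_{xy}(R)=\hat Y_{xy}(0)/\hat Z(0). \tag{16}$$

The function $w_{xy}$ decreases in each boundary radius. Indeed, the derivative of $\log[\hat Z_t(0)/\hat Z(0)]$ with respect to a boundary radius $r_i$ is

$$2\sum_jJ_{ij}\big[\langle r_j\cos\theta_{ij}\rangle_t-\langle r_j\cos\theta_{ij}\rangle\big]\le0.$$

Now keep only the two radii $s,s'\le s_0$. Write $g=g_{xy}(s,s')$, $\eta=ss'w_{xy}(s,s')$ and $g^{(2)}=\hat Z(2e_{xy})/\hat Z(0)$. Equations (15) and (16), for $h=e_{xy}$ and $h=2e_{xy}$, give

$$\eta(1-g^{(2)})\le g\le\eta,\qquad 2g^{(2)}\le\eta g.$$

Hence $g\ge\eta/(1+\eta^2/2)$.

For small time steps, Eq. (13) gives $g<2/3$ on the whole square $s,s'\le s_0$. So $\eta$ never equals one there. It is continuous and vanishes at the origin, so $\eta<1$ and

$$\tfrac23\eta\le g\le\eta. \tag{17}$$

Define $\xi_x=\max(1,r_x/s_0)$ and $\chi_x=\min(1,r_x/s_0)$, with primes on the top boundary. For general $R$, take $s=\min(r_x,s_0)$ and $s'=\min(r'_y,s_0)$. Since $w$ decreases and $g$ increases, Eq. (17) yields

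$$r_xr_y'\,w_{xy}(R)\le\xi_x\xi_y'\,\eta\le\tfrac32g_*\,\xi_x\xi'_y,$$

$$g_{xy}(R)\ge\tfrac23ss'\,w_{xy}(s_0,s_0)\ge\tfrac23\chi_x\chi_y'\,g_{xy}(s_0,s_0). \tag{18}$$

Insert the first bound into Eqs. (15) and (16). For $q=1$,

$$\hat Z(h)\le\tfrac32g_*\sum_{x,y}\xi_x\xi'_y\,\hat Z(h-e_{xy}). \tag{19}$$

Equations (18) and (19) no longer involve $w$, and they pass to the limit of continuous time.

#### 3. Extracting the gap

Let $f\ge0$ be a normalized, translation-invariant state of charge one. Define

$$M_+(f)=\langle\Omega|\xi_x|f^x\rangle,\qquad M_-(f)=\big\langle\Omega\big|\chi_x\big|\sqrt{\Omega f^x}\big\rangle .$$

Neither depends on $x$. Write $K=|\Omega\rangle\langle\Omega|+K^\perp$. Then $\|K^\perp\|\le e^{-\gamma\tau}$, and Eq. (5) gives $\|\xi_yK^\perp\xi_x\|\le Ce^{-\gamma\tau}$. From Eq. (19),

$$\langle f|\tilde K|f\rangle\le\tfrac32\rho L^2\big[M_+(f)^2+Ce^{-\gamma\tau}\big]. \tag{20}$$

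Next use Eqs. (12) and (18) for a maximizing pair, together with $\|\sqrt{\Omega f^x}\|\le1$. This gives

$$\langle f_1|\tilde K|f_2\rangle^{1/2}\ge\tfrac23\rho\big[M_-(f_1)M_-(f_2)-e^{-\gamma\tau}\big]. \tag{21}$$

The two overlaps are related by the factorization

$$\xi f^x\Omega=\big[\chi\,(f^x)^{1/2}\Omega^{3/2}\big]^{2/7}\big[(f^x)^2\big]^{3/7}\big[\xi^{7/2}\chi^{-1}\Omega^2\big]^{2/7}.$$

Hölder's inequality and Eq. (7) give

$$M_+(f)\le C\,M_-(f)^{2/7}. \tag{22}$$

The kernel of $\tilde K$ is nonnegative and translation invariant. Taking the absolute value of a top eigenvector and averaging over translations shows that $E_1$ is attained by a translation-invariant $\Psi\ge0$.

Let $\psi\perp\Psi$ be a real eigenvector in the same sector, with energy $E_1+\gamma_1$. If $\psi$ changes sign, let $f_1$ and $f_2$ be its normalized positive and negative parts. Otherwise let $f_1=|\psi|$ and $f_2=\Psi$. In both cases $f_1$ and $f_2$ are orthonormal, nonnegative and translation invariant. The eigenvalue equation and the positivity of the kernel give

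$$\langle f_i|\tilde K|f_i\rangle\ge e^{-\gamma_1\tau}.$$

Testing $\tilde K\le1$ on $f_1+f_2$, we obtain

$$\langle f_1|\tilde K|f_2\rangle\le1-e^{-\gamma_1\tau}\le\gamma_1\tau. \tag{23}$$

If $\gamma_1\tau>1/2$ there is nothing left to prove. Otherwise the left side of Eq. (20) is at least $1/2$. By Eq. (13) and the choice of $C_0$, its exponential term contributes at most $1/4$. Hence $M_+(f_i)^2\ge1/(6\rho L^2)$, and Eq. (22) gives

$$M_-(f_1)M_-(f_2)\ge c\,(\rho L^2)^{-7/2}\ge cL^{-7}.$$

For large $C_0$ this is at least $2e^{-\gamma\tau}$. Equations (21), (23) and (13) now imply

$$\sqrt{\gamma_1\tau}\ge c\,\rho^{-5/2}L^{-7}\ge cL^{-7}.$$

Therefore $\gamma_1\ge c/[L^{15}\log(2L)]$, which completes the proof of Result 1.

## IV. Coherent quantum simulation of correlators

### A. Time evolution

We use the product formula of Ref. [5]. The factor $e^{-i\Delta tH_0}$ is Gaussian. The factor $e^{-i\Delta tH_{\rm int}}$ needs Gaussian gates and four quartic gates per site, because

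$$6(u^2+v^2)^2=4u^4+4v^4+(u+v)^4+(u-v)^4.$$

Expanding each exponential to first order bounds the error of one step on $\psi$ by

$$\Delta t^2\big(\|H_0^2\psi\|+\|H_{\rm int}^2\psi\|+\|H_0H_{\rm int}\psi\|+\|H^2\psi\|\big).$$

By Eq. (6) this is at most $CL^2\Delta t^2\|\hat H^k\psi\|$, with $m^2$ now included in $\kappa$. Exact evolution conserves this norm. Summing over $N$ steps,

$$\Big\|\Big[\big(e^{-itH_0/N}e^{-itH_{\rm int}/N}\big)^N-e^{-itH}\Big]\psi\Big\|\le\frac{CL^2t^2}{N}\|\hat H^k\psi\|. \tag{24}$$

The same bound holds with the two factors exchanged. No truncation of the optical modes is involved.

### B. Input states

Choose a large free mass $m$, with $m^2>m_0^2$. Start from the Fock state $\ell$ with no photons, or with one photon of charge one and zero momentum. In its sector, $\ell$ is the ground state of $H_0$, with gap at least $2m$.

First let the bare mass equal $m$. Then $H_{\rm int}\ge0$ and $\langle\ell|H_{\rm int}|\ell\rangle=O(\lambda L/m^2)$, with an absolute constant. By the variational principle, $\ell$ has fidelity $1-O(\lambda L/m^3)$ with the interacting ground state of that sector.

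Now lower the squared bare mass to $m_0^2$ in $N_s$ equal steps of size $\delta\le1/L$. Let $H^{(j)}$, $\Phi_j$ and $E^{(j)}$ be the Hamiltonian, the sector ground state and its energy after $j$ steps. By Result 1, the sector gap is at least $\gamma_*=c/L^{16}$ along the entire path. We have

$$(H^{(j+1)}-E^{(j+1)})\Phi_j=\Big(E^{(j)}-E^{(j+1)}-\delta\sum_xr_x^2\Big)\Phi_j .$$

The right side has norm at most $C\delta L$, by Eq. (5) and the variational principle. Therefore

$$1-|\langle\Phi_j|\Phi_{j+1}\rangle|^2\le C(\delta L/\gamma_*)^2.$$

We follow the path by the randomization method of Boixo, Knill and Somma [20]. At step $j$, evolve with $H^{(j)}$ for a random time with density proportional to $t^{-4}\sin^4(\gamma_*t/4)$, using $N$ product-formula steps. This density has second moment $O(\gamma_*^{-2})$, and its Fourier transform vanishes at frequencies of magnitude at least $\gamma_*$. For exact evolution, averaging thus removes all coherence between $\Phi_j$ and the rest of the sector:

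$$\mathbb E_t\big[e^{itH^{(j)}}|\Phi_{j+1}\rangle\langle\Phi_{j+1}|e^{-itH^{(j)}}\big]\ge|\langle\Phi_j|\Phi_{j+1}\rangle|^2\,|\Phi_j\rangle\langle\Phi_j|.$$

To replace exact evolution by the circuit, we need Eq. (24) only for $\psi=\Phi_{j+1}$. For this state $\|(\hat H^{(j)})^k\psi\|\le C$, by Eq. (6) and $\delta L\le1$. Summing the losses, the final fidelity $F$ with $\Phi$ obeys

$$1-F\le O\Big(\frac{\lambda L}{m^3}\Big)+\frac{CL^2}{\gamma_*^2}\Big[\frac{(m^2-m_0^2)^2}{N_s}+\frac{N_s}{N}\Big]. \tag{25}$$

Choose first $m$, then $N_s$, then $N$. Any inverse-polynomial infidelity is reached with polynomially many gates.

### C. Phase-sensitive readout

Weakly coupled probes are a known way to measure multi-time correlators [21]. The following version is entirely Gaussian, and its error is independent of the volume.

Attach $n$ ancilla modes in their vacua, with annihilation operators $a_j$ and momenta $P_j$. At time $t_j$ apply the Gaussian gate $e^{-i\zeta O_jP_j}$. At the end, heterodyne the ancillas, obtaining complex outcomes $z_j$. Our estimator is

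$$X=(\sqrt2/\zeta)^n\,z_1\cdots z_n .$$

Heterodyne detection gives $\mathbb E[z_1\cdots z_n]=\langle a_1\cdots a_n\rangle$. Commuting $a_j$ through its gate turns it into $a_j+\zeta O_j/\sqrt2$, and $a_j$ then annihilates the ancilla vacuum. Hence $\mathbb EX=\mathbb E_p\,G(\zeta p)$, where the $p_j$ are independent centered Gaussians of variance $1/2$ and

$$G(p)=\langle\Phi|D_1^\dagger\cdots D_n^\dagger\;D_nO_n(t_n)\cdots D_1O_1(t_1)|\Phi\rangle,\qquad D_j=e^{-ip_jO_j(t_j)}. \tag{26}$$

In particular $G(0)=W$, including its phase.

Derivatives of $G$ insert further quadratures. Time evolution commutes with $\hat H$, and $\|\hat H^k\Phi\|\le C$. By Eq. (6), each derivative is therefore bounded by $C(1+|p|)^k$, uniformly in $L$ and in the times. Taylor's theorem gives

$$\mathbb EX=W+\sum_{j=1}^{l-1}b_j\zeta^{2j}+O(C\zeta^{2l}).$$

A fixed linear combination of the results at couplings $\zeta,2\zeta,\dots,l\zeta$ cancels the sum.

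The same commutation, applied to $a_j^\dagger$, gives $\mathbb E|X|^2\le C\zeta^{-2n}$. Take $\zeta=c\,\epsilon^{1/(2l)}$. By Chebyshev's inequality, $S=C\epsilon^{-2-n/l}$ ideal runs give precision $\epsilon$ with probability at least $0.95$.

It remains to include the circuit errors. At fixed ancilla momenta, Eq. (6) bounds the norm in Eq. (24) by a polynomial in $p$, which is square integrable against the ancilla vacuum. Equations (24) and (25) thus let us bring each run within trace distance $1/(20S)$ of the ideal one, using polynomially many gates. The success probability then drops by at most $0.05$. This proves Result 2.

### D. Accessing the Compton amplitude

With relativistic normalization, the finite-volume forward amplitude at energy resolution $\Gamma>0$ is

$$\mathcal C^{\mu\nu}_\Gamma(\omega,\mathbf k)=2im_1L\sum_x\int dt\,e^{i\omega t-i\mathbf k\cdot x-\Gamma|t|}\Big[\langle\Psi|\mathcal T\mathcal J^\mu_x(t)\mathcal J^\nu_0(0)|\Psi\rangle-\langle\Omega|\mathcal T\mathcal J^\mu_x(t)\mathcal J^\nu_0(0)|\Omega\rangle\Big]. \tag{27}$$

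Each expectation is a sum of four correlators (4) with $n=4$, and is bounded by $C$. The mass $m_1=\langle H\rangle_\Psi-\langle H\rangle_\Omega$ is also a sum of such correlators. We sample $t$ with weight $e^{-\Gamma|t|}$, cut off at a logarithmic multiple of $1/\Gamma$. This gives Eq. (27) within $\epsilon$ at total cost $\mathrm{poly}(L,1/\Gamma,1/\epsilon,\kappa)$.

### E. Comments on the feasibility

As in Ref. [5], we treat the gates as ideal, and we do not analyze loss or finite squeezing. The exponent $16$ is surely far from optimal, since in the massive phase one expects $\gamma_1$ to be of order $m_1$. Any better lower bound on the gap along the path can be used directly in Eq. (25). We make no claim about classical hardness.

Our statements concern the lattice theory. The cost is polynomial in the bare parameters, so it remains polynomial when they scale as powers of the lattice spacing. The approach of Eq. (27) to infinite volume is a separate question, studied in Refs. [3,4].

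Off-forward and multiparticle amplitudes follow from vacuum correlators by the Lehmann–Symanzik–Zimmermann reduction, and Result 2 supplies these correlators unconditionally. The cost of the reduction depends on the residues and spectral isolation of the moving particles, which we have not bounded.

## V. Conclusion

We have shown that the finite-volume forward Compton amplitude of complex lattice $\phi^4$ theory can be computed on a photonic processor in polynomial time at every coupling. The scheme differs from earlier ones in three ways:

*(i)* It prepares the interacting states, and so avoids the superpolynomially small overlaps of Ref. [5].

*(ii)* The gaps it needs are proved, and its path may cross phase transitions.

*(iii)* It obtains phases and current insertions from Gaussian probes, without controlled evolution or photon subtraction. For local correlators the number of runs is independent of the volume.

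Extending the charged-state bound to nonzero momentum would be the next step toward an equally unconditional treatment of off-forward amplitudes.

## Appendix: Local energy bounds

Equation (5) follows from a replacement argument, also used in Ref. [8]. Given any state, replace its reduced state at site $x$ by a fixed centered Gaussian state. Each adjacent bond energy rises by at most $C+2r_xr_y$, and the new state has energy at least $E_0$. Therefore

$$\langle\pi_x^\dagger\pi_x+\tfrac\lambda4r_x^4\rangle\le\langle H-E_0\rangle+C+C\max_y\langle r_y^2\rangle .$$

Let $\mathcal E$ be the maximum of the left side over $x$. Then $\mathcal E\le\langle H-E_0\rangle+C+C\sqrt{\mathcal E}$, which gives Eq. (5).

For Eq. (6), take $\psi$ in Schwartz space, which contains the eigenstates and is preserved by all our gates and evolutions. Give fields weight one and momenta weight two. For a monomial $X$, the commutator $[H,X]$ is a sum of a bounded number of monomials, whose weights exceed that of $X$ by at most one.

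Let $Y$ be a momentum or a product of two fields. Equation (5) gives

$$\|YX\psi\|^2\le C\langle X\psi|\hat H|X\psi\rangle\le C\|X\psi\|\big(\|X\hat H\psi\|+\|[H,X]\psi\|\big).$$

Every monomial of weight at least two has the form $YX$, up to terms of lower weight, and a single field is covered by Eq. (5). Induction on the weight proves the first bound in Eq. (6) for $j=0$. Commuting $\hat H^j$ through $X$ gives the general case.

Finally, $e^{-ipO}\hat He^{ipO}-\hat H$ is a sum of a bounded number of monomials, with coefficients polynomial in $p$. The second bound in Eq. (6) therefore follows from the first.

## References

[1] S. P. Jordan, K. S. M. Lee and J. Preskill, Science **336**, 1130 (2012); arXiv:1112.4833.

[2] K. Marshall, R. Pooser, G. Siopsis and C. Weedbrook, Phys. Rev. A **92**, 063825 (2015).

[3] R. A. Briceño, J. V. Guerrero, M. T. Hansen and A. Sturzu, arXiv:2007.01155.

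[4] I. M. Burbano *et al.*, arXiv:2506.06511.

[5] R. A. Briceño, R. G. Edwards, M. Eaton, C. González-Arciniegas, O. Pfister and G. Siopsis, arXiv:2312.12613.

[6] Y. Yang, A. Christianen, M. C. Bañuls, D. S. Wild and J. I. Cirac, Phys. Rev. Lett. **132**, 220601 (2024).

[7] D. Patel, L. Clinton, S. T. Flammia and R. García-Patrón, arXiv:2602.09119.

[8] C. Shang, D. Kim and T. Kuwahara, arXiv:2612.09592.

[9] T. D. Cohen and H. Oh, arXiv:2310.19229.

[10] C. Rayudu and J. Takahashi, arXiv:2607.10765.

[11] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[12] J. Bricmont, J. Stat. Phys. **17**, 289 (1977).

[13] F. Dunlop, J. Stat. Phys. **21**, 561 (1979).

[14] J. Glimm, A. Jaffe and T. Spencer, Ann. Math. **100**, 585 (1974).

[15] M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields **125**, 305 (2003).

[16] J. L. Monroe, J. Math. Phys. **16**, 1809 (1975); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

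[17] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[18] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).

[19] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

[20] S. Boixo, E. Knill and R. D. Somma, Quantum Inf. Comput. **9**, 833 (2009).

[21] P. Uhrich, S. Castrignano, H. Uys and M. Kastner, arXiv:1611.08123; P. Wang, C. Chen, X. Peng, J. Wrachtrup and R.-B. Liu, arXiv:1902.03606.
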